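\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Ii}{{\mathcal I}}
\newcommand{\Zz}{{\mathcal Z}}
\newcommand{\Ww}{{\mathcal W}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\bG}{{\bf G}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\TU}{{\widetilde U}}
\newcommand{\Ga}{{\Gamma}}
\newcommand{\ga}{{\gamma}}
\newcommand{\al}{{\alpha}}
\newcommand{\de}{{\delta}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\p}{{\partial}}
\newcommand{\rd}{{\rm d}}
\newcommand{\rT}{{\rm T}}
\newcommand{\less}{{\smallsetminus}}
\newcommand{\Obj}{{\rm Obj}}
\newcommand{\vir}{{\rm vir}}
\newcommand{\und}{\underline}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
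\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title{Virtual cycles of Kuranishi atlases from cutoff functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{virtual fundamental class, Kuranishi atlas, transversality, weighted branched manifold}
\subjclass[2020]{53D45, 57R18, 57R95}

\begin{document}

\begin{abstract}
McDuff and Wehrheim proved that an oriented smooth weak Kuranishi atlas with finite isotropy has a virtual moduli cycle and a virtual fundamental class, and that both are cobordism invariants. Their proof tames the atlas, passes to a reduction, and then builds perturbations by induction over the charts.

We give a short self-contained proof that has none of these steps. Finitely many bump functions on the given weak atlas define a finite dimensional linear family of perturbations. Sard's theorem selects a transverse member, and the values of the same functions dictate how its local zero sets are glued.
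\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

A Kuranishi atlas describes a compact space $X$, typically a moduli space of pseudoholomorphic curves, by finitely many local models $s_I^{-1}(0)/\Ga_I$. Here $s_I:U_I\to E_I$ is a smooth map from a manifold to a vector space, equivariant under a finite group $\Ga_I$. The idea of extracting a cycle from such models by perturbation is due to Fukaya and Ono \cite{FO}. There are three obstacles. The domains $U_I$ have different dimensions, so that their union is a badly behaved space. In a weak atlas, which is what geometric constructions provide, the domains of the coordinate changes are controlled only along the zero sets. Finally, equivariant perturbations can rarely be made transverse. McDuff and Wehrheim overcame these obstacles in \cite{MW1,MW2,MW3}, and the main result of \cite{MW3} is the following.

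\begin{thmA}
To every oriented, additive, smooth weak Kuranishi atlas $\Kk$ of dimension $d$ on a compact metrizable space $X$ one can associate
\begin{itemize}
\item a cobordism class $\Zz^\Kk$ of compact $d$-dimensional weighted branched manifolds, the {\bf virtual moduli cycle (VMC)};
\item a \v{C}ech homology class $[X]^\vir_\Kk\in\check H_d(X;\Q)$, the {\bf virtual fundamental class (VFC)}.
\end{itemize}
Cobordant atlases have the same VMC and the same VFC.
\end{thmA}

This paper gives a new proof. The precise statement is Theorem~\ref{thm:main}, which like \cite[Theorem~3.3.5]{MW3} also covers cobordisms between atlases on different spaces. The proof uses only Sard's theorem, the transversality theorem and standard facts about \v{C}ech cohomology. Once it is complete, we check in \S\ref{ss:comp} that the invariants are the same as those of \cite{MW3}. That comparison is the only place where we use results from \cite{MW1,MW2,MW3}.

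The original proof shrinks the atlas to a tame one, puts a metric on the union of the domains, chooses nested reductions, and constructs perturbations by an iteration over the charts. Each step is then repeated for cobordisms. McDuff \cite{Mc2} later replaced the iteration by a single finite dimensional model for $X$. Her construction still starts from a tame shrinking and a reduction, and it requires a system of compatible collars. Pardon \cite{P} obtains a homology class, though not a cycle, from homotopy sheaves of cochain complexes. Both of these methods need less smoothness than ours. For Kuranishi structures, the counterpart of taming is the shrinking lemma of \cite{FOOO}.

Several of our ingredients are known. Perturbation by constant obstruction vectors times cutoff functions is standard when the charts lie in a common ambient space; see Ruan \cite{R}, Chen--Tian \cite{CT}, and the discussion of polyfolds in \cite{Mc2}. The patching of regions indexed by subsets $I$ follows a pattern in \cite[\S2]{CT}. Joyce \cite[Remark~3.14]{J} uses compatible functions to make a glued space Hausdorff, and compactness arguments like the one in Proposition~\ref{prop:local} appear in \cite{FOOO}. From \cite{MW3} we take the idea of giving up equivariance in exchange for weights $1/|\Ga_I|$; its antecedents are in \cite{LT,Mc1}. We treat \v{C}ech homology as the dual of cohomology, as in \cite{P}. The new point is that the cutoff method can be run directly on an abstract weak atlas, with no ambient space, and that it then makes taming, metrics, reductions and iteration unnecessary.

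\subsection{Outline of the construction}

\begin{itemize}
\item In \S\ref{ss:cut} we construct {\bf cutoffs}, which are functions on all the charts that agree near the relevant parts of the zero sets. A cutoff is a bump function on one chart, restricted to the smaller charts and set to zero on the others. Nothing has to be extended from a submanifold.
\item In \S\ref{ss:local} we fix finitely many cutoffs $b_a$ and solve
$$\textstyle s_I(u)+\sum_a\chi\bigl(b_a(u)\bigr)\,e_a=0,$$
where the $e_a$ are small constant vectors and $\chi$ is a fixed function. This family of equations is transverse, so almost every member is transverse.
\item The cutoffs also give a map $g=(g^1,\dots,g^N)$ to $\R^N$, and three thresholds for $g^i$ govern the role of the $i$-th basic chart. It may be used where $g^i>1$, its isotropy group is divided out where $g^i<2$, and it contributes to the perturbation only where $g^i>3$. For small $e_a$ all solutions lie so close to $X$ that they satisfy exact gluing axioms. We call the resulting structure a {\bf patchwork}.
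\item In \S\ref{ss:glue} and \S\ref{ss:fund} we show that a smooth patchwork glues to a compact weighted branched manifold with a fundamental class. The Hausdorff property reduces to a statement about one chart, because $g$ is globally defined.
\item In \S\ref{ss:main} we deduce Theorem~A. Invariance holds because cutoffs on the boundary of a cobordism can be extended over a collar and then supplemented by interior ones.
\end{itemize}
The definition of a weighted branched manifold is recalled in Appendix~\ref{app}.

\section{Cutoff functions on Kuranishi atlases}

In this section we pass from an atlas to a family of local solution spaces. The main result is Proposition~\ref{prop:local}. All manifolds are smooth and second countable.

\subsection{Atlases, orientations and cobordisms}\label{ss:defs}

The following is \cite[Definition~2.3.1]{MW3}, with the index condition written in its tangent bundle form. Additivity is expressed by the product formulas for $E_I$ and $\Ga_I$.

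\begin{defn}
A {\bf weak Kuranishi atlas} $\Kk$ of dimension $d$ on a compact metrizable space $X$ starts from an open cover $F_1,\dots,F_N$ of $X$, finite groups $\Ga_i$, and finite dimensional real representations $E_i$ of $\Ga_i$. For $\emptyset\ne I\subset\{1,\dots,N\}$ put
$$\textstyle F_I=\bigcap_{i\in I}F_i,\qquad \Ga_I=\prod_{i\in I}\Ga_i,\qquad E_I=\bigoplus_{i\in I}E_i,$$
and let $\Ii$ be the set of $I$ with $F_I\ne\emptyset$. The remaining data and axioms are as follows.
\begin{itemize}
\item[(K1)] For $I\in\Ii$ there are a $\Ga_I$-manifold $U_I$ of dimension $d+\dim E_I$, a smooth equivariant map $s_I:U_I\to E_I$, and a map $\psi_I:s_I^{-1}(0)\to X$ that induces a homeomorphism $s_I^{-1}(0)/\Ga_I\cong F_I$.
\item[(K2)] For $I\subset J$ in $\Ii$ there are an invariant open set $U_{IJ}\subset U_I$ with $U_{IJ}\cap s_I^{-1}(0)=\psi_I^{-1}(F_J)$, an invariant submanifold $\TU_{IJ}\subset U_J$, and a smooth principal $\Ga_{J\less I}$-bundle $\rho_{IJ}:\TU_{IJ}\to U_{IJ}$ that is equivariant for the projection $\Ga_J\to\Ga_I$. We have $s_J=s_I\circ\rho_{IJ}$ on $\TU_{IJ}$, and $\psi_J=\psi_I\circ\rho_{IJ}$ at the zeros of $s_J$ in $\TU_{IJ}$. The map $\rho_{II}$ is the identity of $U_I$.
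\item[(K3)] At each $v\in\TU_{IJ}$ the derivative $\rd s_J$ induces an isomorphism $\rT_vU_J/\rT_v\TU_{IJ}\to E_J/E_I$.
\item[(K4)] For $H\subset I\subset J$ we have $\rho_{HJ}=\rho_{HI}\circ\rho_{IJ}$ wherever both sides are defined.
\end{itemize}
\end{defn}

We fix invariant norms on the $E_i$, and use the maximum norm on direct sums. By (K2), $\TU_{IJ}$ contains $s_J^{-1}(0)$. By (K3), the closed set $s_J^{-1}(E_I)$ is, near $\TU_{IJ}$, a submanifold of the same dimension as $\TU_{IJ}$. Hence $\TU_{IJ}$ is open in it. Removing from $U_J$ the closed sets $s_J^{-1}(E_I)\less\TU_{IJ}$ therefore leaves an invariant open neighbourhood $O_J$ of $s_J^{-1}(0)$ with
\begin{equation}\label{eq:O}
O_J\cap s_J^{-1}(E_I)=O_J\cap\TU_{IJ}\qquad\text{for all }\emptyset\ne I\subset J .
\end{equation}

A {\bf frame} at $u\in U_I$ is a pair $(\xi;w)$ of ordered bases of $\rT_uU_I$ and $E_I$. An orientation of the line $\Lambda^{\max}\rT_uU_I\otimes(\Lambda^{\max}E_I)^*$ declares half of the frames to be positive.

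\begin{defn}\label{def:or}
An {\bf orientation} of $\Kk$ is a continuous invariant orientation of these lines for each $I$, with the following compatibility. If $\xi$ is a basis of $\rT_v\TU_{IJ}$ and $n$ is a basis of a complement in $\rT_vU_J$, then $(\rd\rho_{IJ}\xi\,;w)$ is positive if and only if $(\xi,n\,;w,\rd s_Jn)$ is positive.
\end{defn}

In \cite{MW3} one instead orients the lines $\Lambda^{\max}\ker\rd s_I\otimes(\Lambda^{\max}\coker\rd s_I)^*$, compatibly with the identifications of kernels and cokernels. This is the same notion. Indeed, the standard isomorphism between the two lines takes a frame $(\kappa,\zeta\,;c,\rd s_I\zeta)$, where $\kappa$ is a basis of the kernel, to $(\kappa\,;[c])$. Appending $n$ and $\rd s_Jn$ preserves this form and changes neither $\kappa$ nor $c$.

\begin{defn}
Let $Y$ be a compact metrizable space with closed subsets $\p^0Y$, $\p^1Y$ that have disjoint open collars $A^\al\times\p^\al Y\subset Y$, where $A^0=[0,c)$ and $A^1=(1-c,1]$. A {\bf weak Kuranishi cobordism} $\Kk$ on $Y$ consists of data (K1)--(K4) in which each $U_I$ is a manifold with boundary $\p^0U_I\sqcup\p^1U_I$ and has disjoint open equivariant collars $A^\al\times\p^\al U_I\subset U_I$. On the collars, $F_I$, $s_I$, $\psi_I$, $U_{IJ}$, $\TU_{IJ}$ and $\rho_{IJ}$ must be the products of $A^\al$ with the data of a weak atlas $\p^\al\Kk$ on $\p^\al Y$. (A chart whose footprint $F_I$ misses $\p^\al Y$ has $\p^\al U_I=\emptyset$.)

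An orientation of $\Kk$ orients $\p^\al\Kk$: the frame $(\xi;w)$ is positive if $(\p_t,\xi;w)$ is, where $t$ is the coordinate on $A^\al$. Two oriented atlases on $X$ are {\bf cobordant} if they are the two boundaries of an oriented cobordism on $[0,1]\times X$.
\end{defn}

For example, the product $[0,1]\times\Kk$ is an oriented cobordism from an oriented atlas $\Kk$ to itself.

\subsection{Cutoff systems}\label{ss:cut}

Let $\Kk$ be a weak atlas or cobordism on $X$. Choose compact sets $K_i\subset F_i$ whose interiors cover $X$, and put $K_J=\bigcap_{j\in J}K_j$.

\begin{defn}
A {\bf cutoff with label $i$} is a family $b=(b_I)_{I\in\Ii}$ of smooth, invariant, compactly supported functions $b_I:U_I\to[0,\infty)$ such that
\begin{itemize}
\item[(C1)] for $I\subset J$ we have $b_J=b_I\circ\rho_{IJ}$ on a neighbourhood of $\psi_J^{-1}(K_J)$ in $\TU_{IJ}$;
\item[(C2)] $\psi_I$ maps $\supp b_I\cap s_I^{-1}(0)$ into $K_i$.
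\end{itemize}
By (C1) there is a continuous function $\und b$ on $X$ with $b_I=\und b\circ\psi_I$ on $\psi_I^{-1}(K_I)$ for all $I$; two charts $I,J$ are compared through $I\cup J$. A {\bf cutoff system} $\bb$ consists of the sets $K_i$ and finitely many cutoffs $b_a$, with labels $i(a)$, such that $\max_a\und b_a>3$ on $X$.
\end{defn}

\begin{lemma}\label{le:bump}
For each $x\in\intt K_i$ there is a cutoff $b$ with label $i$ and $\und b(x)>3$. If $\Kk$ is a cobordism and $x$ is not a boundary point, then $b$ can be chosen with $\supp b_I\cap\p U_I=\emptyset$ for all $I$. In particular, cutoff systems exist.
\end{lemma}

\begin{proof}
Let $L=\{l\,|\,x\in K_l\}$, and consider the open neighbourhood
$$\textstyle W=(F_L\cap\intt K_i)\less\bigcup_{l\notin L}K_l$$
of $x$. Choose a smooth invariant function $b_L\ge0$ on $U_L$ that exceeds $3$ on the orbit $\psi_L^{-1}(x)$, and whose support $S$ is a compact subset of $O_L$ with $S\cap s_L^{-1}(0)\subset\psi_L^{-1}(W)$. If $x$ is not a boundary point, we take $S$ disjoint from $\p U_L$.

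For $I\subset L$ the set $S\cap\TU_{IL}=S\cap s_L^{-1}(E_I)$ is compact by \eqref{eq:O}. Hence $b_L|_{\TU_{IL}}$ descends along $\rho_{IL}$ to a compactly supported function on $U_{IL}$. Let $b_I$ be its extension by zero to $U_I$. For $I\not\subset L$ put $b_I=0$. Every zero of $s_I$ in $\supp b_I$ lies over $W$, which proves (C2). If $S$ misses $\p U_L$, then $\supp b_I$ misses $\p U_I$.

To prove (C1), let $v\in\psi_J^{-1}(y)$ with $y\in K_J$. If $y\notin W$, then $b_J$ vanishes near $v$ and $b_I$ vanishes near $\rho_{IJ}(v)$. If $y\in W$, then $J\subset L$ and $v=\rho_{JL}(w)$ for some zero $w$ of $s_L$. Every $v'\in\TU_{IJ}$ near $v$ is then of the form $\rho_{JL}(w')$ with $w'\in O_L$. Since $s_L(w')=s_J(v')\in E_I$, we have $w'\in\TU_{IL}$ by \eqref{eq:O}. Now (K4) gives
$$b_I(\rho_{IJ}v')=b_I(\rho_{IL}w')=b_L(w')=b_J(v').$$
The last claim of the lemma follows from the compactness of $X$.
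\end{proof}

\begin{lemma}\label{le:ext}
Let $\Kk$ be a weak cobordism on $Y$, and let $\bb^\al$ be a cutoff system for $\p^\al\Kk$, for $\al=0,1$. Then $\Kk$ has a cutoff system that consists of
\begin{itemize}
\item the cutoffs $h\,b$ for $b\in\bb^\al$, where $h$ is a compactly supported function on $A^\al$ that equals $1$ near $\al$, and
\item cutoffs whose supports miss all boundaries $\p U_I$.
\end{itemize}
We call such a system an {\bf extension} of $\bb^0,\bb^1$.
\end{lemma}

\begin{proof}
Parametrize both collars by $\tau=|t-\al|\in[0,c)$, and let $\de=c/4$. Let $K_i^\al$ be the compact sets of $\bb^\al$, and choose any compact sets $K_i'\subset F_i$ whose interiors cover $Y$. Put
$$\textstyle K_i=\bigl(K_i'\less\{\tau<2\de\}\bigr)\cup\bigcup_\al\,[0,3\de]\times K_i^\al .$$
These are compact subsets of $F_i$ whose interiors cover $Y$. Over $\{\tau<2\de\}$ they are products. Choose $h\ge0$ with support in $[0,\de]$.

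For $b\in\bb^\al$ the function $h(\tau)b_I$ has compact support in the collar of $U_I$, so it extends smoothly by zero. The resulting family satisfies (C2). It satisfies (C1) at the zeros over $\{\tau<2\de\}$, since these lie in the collars, where everything is a product. Near all other zeros both sides of (C1) vanish. The maximum of these cutoffs exceeds $3$ on a neighbourhood of $\p^0Y\cup\p^1Y$. Lemma~\ref{le:bump} provides finitely many more that deal with the compact complement.
\end{proof}

\subsection{Local zero sets}\label{ss:local}

Fix once and for all a smooth function $\chi:\R\to[0,\infty)$ whose zero set is $(-\infty,3]$. Given a cutoff system, we define a parameter space $P=\bigoplus_aE_{i(a)}$, a continuous map $g=(g^1,\dots,g^N):U_I\to\R^N$, and a smooth map $f_I:U_I\times P\to E_I$ by
$$
g^i=\max_{a:\,i(a)=i}b_{a,I},\qquad
f_I(u,e)=s_I(u)+\sum_{a:\,i(a)\in I}\chi\bigl(b_{a,I}(u)\bigr)\,e_a .
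$$
An empty maximum is $0$. The $E_j$-component of $f_I-s_I$ vanishes, together with its derivative, at each point where $g^j\le3$. We write
$$Q_I(\lambda,\mu)=\bigl\{t\in\R^N\ \big|\ t^i>\lambda\text{ for }i\in I,\ \ t^j<\mu\text{ for }j\notin I\bigr\}.$$
For $\eps>0$ the {\bf local solution spaces} are
$$
M_I=\bigl\{(u,e)\in U_I\times P\ \big|\ |e|\le\eps,\ \ f_I(u,e)=0,\ \ g(u)\in Q_I(1,3)\bigr\},
$$
with $M_I=\emptyset$ for $I\notin\Ii$. We denote by $Z_I(e)\subset U_I$ the fibre of $M_I$ over $e\in P$. The next definition lists what we need to know about these spaces.

\begin{defn}\label{def:patch}
A {\bf patchwork} consists of locally compact metrizable spaces $Z_I$ for $\emptyset\ne I\subset\{1,\dots,N\}$, each contained in some $\Ga_I$-space, together with continuous maps $g:Z_I\to Q_I(1,3)$ and maps $\rho_{IJ}$, such that:
\begin{itemize}
\item[(Z1)] $\max_ig^i>3$ everywhere.
\item[(Z2)] For $I\subset J$ the map
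$$\rho_{IJ}:\ Z_J\cap\{g^j<3\text{ for }j\notin I\}\ \longrightarrow\ Z_I\cap\{g^j>1\text{ for }j\in J\}$$
is a principal $\Ga_{J\less I}$-bundle for the ambient action, and it preserves $g$. Moreover $\rho_{II}={\rm id}$, and $\rho_{HJ}=\rho_{HI}\circ\rho_{IJ}$ on the domain of $\rho_{HJ}$.
\item[(Z3)] The subset of $Z_I$ where $g^i\ge\frac32$ for $i\in I$ and $g^j\le\frac32$ for $j\notin I$ is compact.
\end{itemize}
A patchwork is {\bf smooth of dimension $n$} if the $Z_I$ are oriented $n$-manifolds and the $\rho_{IJ}$ are orientation preserving local diffeomorphisms. In a {\bf cobordism patchwork} the $Z_I$ also have boundaries. These must form two smooth patchworks $(\p^\al Z_I)$, and have collars $A^\al\times\p^\al Z_I$ (for some $c>0$) on which $g$, the $\rho_{IJ}$ and the orientations are products.
\end{defn}

\begin{prop}\label{prop:local}
Let $\Kk$ be an oriented weak atlas of dimension $d$ with a cutoff system. For all sufficiently small $\eps>0$ the following holds.
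\begin{enumerate}
\item The spaces $M_I$ with the maps $\rho_{IJ}\times{\rm id}_P$ form a patchwork.
\item $f_I$ is a submersion at each point of $M_I$, so that $M_I\cap\{|e|<\eps\}$ is a manifold.
\item Call $e$ {\bf regular} if $|e|<\eps$ and $e$ is a regular value of all projections $M_I\to P$. Almost every $e$ with $|e|<\eps$ is regular. For regular $e$, the spaces $Z_I(e)$ form a smooth patchwork of dimension $d$.
\end{enumerate}
The same holds for a cobordism with an extension of systems $\bb^0,\bb^1$. In this case write $e=(e^0,e^1,e')$, where $e^\al$ is the parameter for $\bb^\al$. If $e$ is regular then so are the $e^\al$, and $(Z_I(e))$ is a cobordism patchwork whose boundaries are the patchworks $(Z_I^\al(e^\al))$ defined by $\bb^\al$.
\end{prop}

\begin{proof}
We first choose $\eps$. For $I\subset J$ in $\Ii$, let $\Omega_{IJ}$ be the interior in $\TU_{IJ}$ of the set where $b_{a,J}=b_{a,I}\circ\rho_{IJ}$ for all $a$. It is invariant, and it contains $\psi_J^{-1}(K_J)$ by (C1). Hence $\rho_{IJ}(\Omega_{IJ})$ is an open neighbourhood of $\psi_I^{-1}(K_J)$ in $U_I$. By \eqref{eq:O},
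$$O_J'=\bigl\{v\in O_J\ \big|\ \max\nolimits_ig^i(v)>3,\ \text{ and } v\in\Omega_{IJ}\text{ whenever }s_J(v)\in E_I\bigr\}$$
is an open neighbourhood of $\psi_J^{-1}(K_J)$ in $U_J$.

Now let $I\in\Ii$ and let $J\supset I$ be arbitrary. The sets
\begin{equation}\label{eq:shrink}
\bigl\{u\in U_I\ \big|\ g^j(u)\ge1\text{ for }j\in J,\ \ |s_I(u)|\le r\bigr\}
\end{equation}
are compact, and by (C2) their intersection over $r>0$ lies in $\psi_I^{-1}(K_J)$. So for small $r$ they lie in any given open set containing $\psi_I^{-1}(K_J)$. In particular they are empty for small $r$ if $J\notin\Ii$. On $M_I$ we have $|s_I(u)|\le{\rm const}\cdot\eps$. Therefore, for small $\eps$:
\begin{itemize}
\item[(a)] if $(v,e)\in M_J$, then $v\in O_J'$;
\item[(b)] if $(u,e)\in M_I$, $I\subset J$, and $g^j(u)>1$ for all $j\in J$, then $J\in\Ii$ and $u\in\rho_{IJ}(\Omega_{IJ})$.
\end{itemize}

To prove (i), note that (Z1) follows from (a). Axiom (Z3) holds because the set in question is closed in $U_I\times P$ and the $g^i$ have compact support. For (Z2), observe that
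\begin{equation}\label{eq:f}
\begin{aligned}
&g\circ\rho_{IJ}=g &&\text{on }\Omega_{IJ},\\
&f_I(\rho_{IJ}(v),e)=f_J(v,e) &&\text{for }v\in\Omega_{IJ}\text{ with }g^j(v)<3\text{ for }j\notin I .
\end{aligned}
\end{equation}
If $(v,e)\in M_J$ and $g^j(v)<3$ for $j\notin I$, then the equation $f_J(v,e)=0$ shows that $s_J(v)\in E_I$. So $v\in\Omega_{IJ}$ by (a), and \eqref{eq:f} shows that $(\rho_{IJ}(v),e)$ lies in the target specified in (Z2). Conversely, let $(u,e)$ lie in this target. By (b), all preimages $v$ of $u$ lie in $\Omega_{IJ}$, and by \eqref{eq:f} each $(v,e)$ lies in the source specified in (Z2). Thus the source is the full preimage of the target under the principal bundle $\rho_{IJ}\times{\rm id}_P$. The cocycle identity follows from (K4), since we have just seen that both of its sides are defined.

To prove (ii), let $(u,e)\in M_I$ and $H=\{i\,|\,g^i(u)>3\}$, so that $\emptyset\ne H\subset I$. The derivative of $f_I$ in the direction of $P$ has image $E_H$. Modulo $E_H$, the maps $f_I$ and $s_I$ agree to first order at $(u,e)$. Hence $s_I(u)\in E_H$, so $u\in\TU_{HI}$ by (a). By (K3), $\rd s_I$ maps onto $E_I/E_H$ at $u$. Thus $\rd f_I$ is onto.

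The first claim in (iii) is Sard's theorem. If $e$ is regular, then $f_I(\cdot,e)$ is transverse to $0$ along $Z_I(e)$. So the $Z_I(e)$ are $d$-manifolds, and the $\rho_{IJ}$ restrict to local diffeomorphisms between them. Write $D_I$ for the derivative of $f_I(\cdot,e)$. We call a basis $\xi$ of $\ker D_I$ positive if, when it is completed to a basis $(\xi,\zeta)$ of $\rT_uU_I$, the frame $(\xi,\zeta\,;D_I\zeta)$ is positive. Let $v\in Z_J(e)$ be in the domain of $\rho_{IJ}$. Use $\rd\rho_{IJ}$ to lift $\xi,\zeta$ from $\rho_{IJ}(v)$ to $\rT_v\TU_{IJ}$, and choose $n$ as in Definition~\ref{def:or}. Then $D_J\zeta=D_I\zeta$ by \eqref{eq:f}, while $D_Jn\equiv\rd s_Jn$ modulo $E_I$. So $(\xi,\zeta,n\,;D_J\zeta,D_Jn)$ is positive exactly when $(\xi,\zeta\,;D_I\zeta)$ is. Hence $\rho_{IJ}$ preserves orientations.

For a cobordism the same arguments apply, and we take $\eps$ small enough for $\bb^0,\bb^1$ as well. Let $C\subset\p^\al U_I$ be the compact union of the supports of the cutoffs in $\bb^\al$. On a sufficiently thin collar over $C$ we have $h=1$, and all the other cutoffs vanish. There $g$ and $f_I$ are pulled back from the boundary, and $f_I$ depends on $e$ only through $e^\al$. Since $Z_I^\al(e^\al)$ lies in the interior of $C$, this gives the required collars and the regularity of $e^\al$. The orientations match because $\p_t$ comes first both in the frames and in the bases $\xi$.
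\end{proof}

\section{From cutoff systems to the Virtual Fundamental Class}

In \S\ref{ss:glue} and \S\ref{ss:fund} we work with an arbitrary patchwork. Theorem~A is proved in \S\ref{ss:main}.

\subsection{Gluing the local zero sets}\label{ss:glue}

Let $(Z_I)$ be a patchwork. For $z\in Z_I$ put
$$
T(z)=\{i\,|\,g^i(z)\ge2\},\qquad T^\circ(z)=\{i\,|\,g^i\ge2\text{ on a neighbourhood of $z$ in $Z_I$}\}.
$$
Then $\emptyset\ne T^\circ(z)\subset T(z)$ by (Z1). For $y$ near $z$ we have $T(y)\subset T(z)$ and $T^\circ(y)\supset T^\circ(z)$. The maps $\rho_{IJ}$ preserve both $T$ and $T^\circ$, because they are local homeomorphisms that preserve $g$. Put
$$\textstyle Z_I'=\{z\in Z_I\,|\,g(z)\in Q_I(1,2)\},\qquad \Obj=\bigsqcup_IZ_I' .$$
If $z\in Z_I'$, then $T(z)\subset I$, and $g^j(z)\le2$ for $j\notin T^\circ(z)$. So we may define points of $\bigsqcup_HZ_H$ by
$$p(z)=\rho_{T(z)\,I}(z),\qquad q(z)=\rho_{T^\circ(z)\,I}(z).$$
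They satisfy $p\circ p=p$ and $q\circ p=q$. By (Z2), the fibre of $q|_{Z_I'}$ through $z$ is the free orbit $\Ga_{I\less T^\circ(z)}\,z$.

Let $\bG$ be the groupoid on $\Obj$ whose morphisms are the pairs $(z,z')$ with $p(z)=p(z')$. The {\bf realization} of the patchwork is the set $Z=q(\Obj)$, with the quotient topology from $\Obj$. The map $g$ descends to $Z$. The open sets
$$W_I=\{x\in Z\,|\,g(x)\in Q_I(1,2)\}$$
cover $Z$, since $x\in W_I$ for $I=\{i\,|\,g^i(x)\ge2\}$.

\begin{thm}\label{thm:glue}
Let $(Z_I)$ be a patchwork.
\begin{enumerate}
\item The orbit space $|\bG|$ is compact, and $Z$ is its maximal Hausdorff quotient. Each map $q:Z_I'\to W_I$ is proper and surjective.
\item If the patchwork is smooth, then $\bG$ is a wnb groupoid with weighting function $\Lambda(q(z))=1/|\Ga_{T^\circ(z)}|$. Thus $Z$ is a compact weighted branched manifold.
\item The realization of a cobordism patchwork is a weighted branched cobordism between the realizations of its boundaries.
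\end{enumerate}
\end{thm}

\begin{proof}
{\bf Step 1:} {\it If $w\in Z_J'$ and $g(w)\in Q_I(1,2)$, then there is $z\in Z_I'$ with $p(z)=p(w)$. For each such $z$ there is a homeomorphism $\sigma$ from a neighbourhood of $w$ to a neighbourhood of $z$ with $\sigma(w)=z$ and $p\circ\sigma=p$.}

The set $H=T(w)$ lies in $I\cap J$. By (Z2), the point $p(w)=\rho_{HJ}(w)$ is in the image of $\rho_{HI}$, and its preimages are exactly the points $z$ in question. Let $\sigma$ be $\rho_{HJ}$ followed by the local inverse of $\rho_{HI}$ through $z$. Since $T\subset H$ near $w$, the cocycle identity gives $p\circ\sigma=p$.

\smallskip\noindent
{\bf Step 2:} {\it $|\bG|$ is compact, $q:Z_I'\to W_I$ is a proper surjection, and $Z$ is Hausdorff.}

Given an object $w$, apply Step 1 with $I=\{i\,|\,g^i(w)\ge\frac32\}$. This shows that the finitely many compact sets in (Z3) meet every orbit of $\bG$. So $|\bG|$ is compact.

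Step 1 also shows that $q:Z_I'\to W_I$ is a surjective quotient map. The saturation of a closed set $C\subset Z_I'$ under this map is
$$\textstyle\bigcup_{\emptyset\ne H\subset I}\ \Ga_{I\less H}\cdot\bigl(C\cap\{T^\circ\subset H\}\bigr).$$
This is closed, because $\{T^\circ\subset H\}$ is a closed subset of $Z_I'$ on which $\Ga_{I\less H}$ acts. Thus $q:Z_I'\to W_I$ is a closed map with finite fibres. Hence it is proper and $W_I$ is Hausdorff. Two points of $Z$ are either separated by $g$, or have the same value of $g$ and so lie in a common $W_I$. Therefore $Z$ is Hausdorff.

\smallskip\noindent
{\bf Step 3:} {\it A continuous map $\phi$ from $\Obj$ to a Hausdorff space that is constant on the fibres of $p$ is constant on the fibres of $q$.}

Suppose $q(z)=q(z')$. Then $T(z)=T(z')=:I$, and after applying $p$ we may assume that $z,z'\in Z_I'$. So $z'=\ga z$ with $\ga\in\Ga_{I\less T^\circ(z)}$. Changing one factor at a time, we may assume that $\ga\in\Ga_j$ for some $j\notin T^\circ(z)$. There is a sequence $z_k\to z$ in $Z_I'$ with $g^j(z_k)<2$. Then $\ga z_k\in Z_I'$ and $p(\ga z_k)=p(z_k)$. Hence $\phi(\ga z_k)=\phi(z_k)$, and in the limit $\phi(\ga z)=\phi(z)$. This completes the proof of (i).

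\smallskip\noindent
{\bf Step 4:} {\it Construction of local branches.}

Let $z\in Z_I'$ and $H=T^\circ(z)$. The group $\Ga_{I\less H}$ acts freely on the open neighbourhood
$$\{y\in Z_I'\ |\ T^\circ(y)\supset H,\ \ g^j(y)<3\text{ for }j\notin H\}$$
of $z$. Choose inside it an open neighbourhood $B$ of $z$ whose translates $\ga B$ are pairwise disjoint. The fibre of $q|_{Z_I'}$ through a point $y$ of their union is $\Ga_{I\less T^\circ(y)}\,y$. It lies in the union and meets each translate at most once. Hence $\mathcal N=q\bigl(\bigcup\ga B\bigr)$ is an open neighbourhood of $q(z)$, and its preimage in $Z_I'$ is $\bigcup\ga B$.

We take the sets $\ga B$ as local branches, each with weight $1/|\Ga_I|$. The covering condition holds by Step 1. Each $\ga B$ is closed in the union, and $q$ is a closed map that is injective on $\ga B$. So $q$ maps $\ga B$ homeomorphically onto a closed subset of $\mathcal N$, which is local regularity. Exactly $|\Ga_{I\less T^\circ(y)}|$ branches pass through $q(y)$, so their total weight is $1/|\Ga_{T^\circ(y)}|=\Lambda(q(y))$.

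\smallskip\noindent
{\bf Step 5:} {\it Proof of {\rm(ii)} and {\rm(iii)}.}

By Step 4 the map $q$ is locally injective, and hence so is $p$. So near any of its points, the morphism space of $\bG$ is the graph of a map $\sigma$ from Step 1. For a smooth patchwork $\sigma$ is an orientation preserving diffeomorphism. Thus $\bG$ is \'etale, oriented and nonsingular, which with Step 4 proves (ii).

In a cobordism patchwork the collars are preserved by the $\rho_{IJ}$ and by taking preimages under them. On the collars $T$, $T^\circ$, $p$ and $q$ are products. Hence so are $\bG$ and $\Lambda$, and there we may choose $B$ to be a product. This proves (iii).
\end{proof}

By part (i), continuous maps $Z_I\to\widetilde Z_I$ between two patchworks that commute with $g$ and the $\rho_{IJ}$ induce a continuous map of realizations.

\subsection{The fundamental class}\label{ss:fund}

Weighted branched manifolds have fundamental classes by \cite{Mc1}. For patchworks there is a short direct construction. We write $H^*$ for rational \v{C}ech cohomology and $H_c^*$ for its compactly supported version, and use the following standard facts \cite{B,S}.
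\begin{itemize}
\item On locally compact Hausdorff spaces, $H_c^*$ is contravariant for proper maps and covariant for open inclusions. It has natural long exact sequences for a closed subspace and for a union of two open sets.
\item If a compact Hausdorff space has covering dimension at most $n$, then $H_c^k$ of each of its open subsets vanishes for $k>n$.
\item On compact Hausdorff spaces, $\check H_k(\,\cdot\,;\Q)$ is the dual of $H^k$. It is homotopy invariant, and takes decreasing intersections to inverse limits.
\end{itemize}

\begin{lemma}\label{le:fund}
Let $Z$ be the realization of a smooth or cobordism patchwork of dimension $n$. There is a unique linear map $\int_Z:H_c^n(Z\less\p Z)\to\Q$ such that
\begin{equation}\label{eq:int}
\int_Za=\frac1{|\Ga_I|}\int_{Z_I'\less\p Z_I'}q^*a\qquad\text{for all $I$ and all }a\in H_c^n(W_I\less\p Z).
\end{equation}
If $\p Z=\emptyset$, this is the {\bf fundamental class} $[Z]\in\check H_n(Z;\Q)$. For a cobordism, $[\p^0Z]$ and $[\p^1Z]$ have the same image in $\check H_{n-1}(Z;\Q)$.
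\end{lemma}

\begin{proof}
The space $Z$ is a finite union of compact subsets of local branches, so its dimension is at most $n$. Hence for open sets $A,B\subset Z$ the sequence
$$H_c^n(A\cap B)\to H_c^n(A)\oplus H_c^n(B)\to H_c^n(A\cup B)\to0$$
is exact. By induction, $H_c^n$ of a finite union is generated by the groups of its members, and functionals on these groups glue uniquely if they agree on pairwise intersections.

Now $W_I\cap W_J\subset W_H$ for $H=I\cap J$, and $H\ne\emptyset$ if the intersection is nonempty. Over $W_I\cap W_J$, the map $\rho_{HI}$ is an orientation preserving covering of degree $|\Ga_I|/|\Ga_H|$ that commutes with $q$. So the functionals \eqref{eq:int} for $I$ and for $H$ agree there, and likewise for $J$ and $H$. This defines $\int_Z$.

For a cobordism, let $\de:H^{n-1}(\p Z)\to H_c^n(Z\less\p Z)$ be the connecting map. We claim that
$$\textstyle\int_Z\de a=\pm\bigl(\int_{\p^1Z}a-\int_{\p^0Z}a\bigr),$$
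with a sign that depends only on $n$. It suffices to check this for $a\in H_c^{n-1}(W_I\cap\p Z)$, since these groups generate. By the naturality of $\de$ and by \eqref{eq:int}, it is then the usual boundary formula for the oriented manifold $Z_I'$. If $a$ is the restriction of a class on $Z$, then $\de a=0$, which proves the last statement.
\end{proof}

\subsection{Construction of the Virtual Moduli Cycle and Fundamental Class}\label{ss:main}

Let $\Kk$ be an oriented weak atlas of dimension $d$ on $X$. Choose a cutoff system, and choose $\eps$ as in Proposition~\ref{prop:local}. Let $M$ be the realization of $(M_I)$. For regular $e$ let $Z(e)$ be the realization of $(Z_I(e))$, which is a compact weighted branched manifold by Theorem~\ref{thm:glue}.

The parameter $e$ descends to a continuous map $M\to P$. For $0\le r<\eps$ let $M(r)\subset M$ be the compact set where $|e|\le r$. It does not depend on $\eps$, because $T^\circ$ is defined locally. The inclusions $Z_I(e)\subset M_I$ induce a continuous map $Z(e)\to M(r)$ whenever $|e|\le r$. The maps $\psi_I$ induce a continuous map $\psi:M(0)\to X$. Since $M(0)=\bigcap_{r>0}M(r)$, we have
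$$\check H_d(M(0);\Q)=\varprojlim_{r\to0}\check H_d(M(r);\Q).$$

\begin{defn}\label{def:main}
The {\bf virtual moduli cycle} $\Zz^\Kk$ is the cobordism class of $Z(e)$ for a regular $e$. The {\bf virtual fundamental class} is
$$[X]^\vir_\Kk=\psi_*\Bigl(\varprojlim_{r\to0}\mu_r\Bigr)\in\check H_d(X;\Q),$$
where $\mu_r\in\check H_d(M(r);\Q)$ is the image of $[Z(e)]$ for a regular $e$ with $|e|<r$.
\end{defn}

The following theorem contains Theorem~A.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item $\Zz^\Kk$ and $[X]^\vir_\Kk$ are well defined and independent of all choices. They depend only on the cobordism class of the oriented weak atlas $\Kk$ on $X$.
\item If $\Kk$ is an oriented weak Kuranishi cobordism of dimension $d+1$ on $Y$, then $\Zz^{\p^0\Kk}=\Zz^{\p^1\Kk}$.
\item In the situation of {\rm(ii)}, the inclusions $\iota^\al:\p^\al Y\to Y$ satisfy
$$\iota^0_*[\p^0Y]^\vir_{\p^0\Kk}=\iota^1_*[\p^1Y]^\vir_{\p^1\Kk}\ \in\ \check H_d(Y;\Q).$$
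\end{enumerate}
\end{thm}

\begin{proof}
{\bf Step 1:} {\it For a fixed cutoff system, both invariants are well defined.}

Let $e^0,e^1$ be regular with $|e^\al|<r<\eps$. By the transversality theorem there is a smooth path $\ga$ from $e^0$ to $e^1$ in $\{|e|<r\}$ that is constant near its ends and transverse to all projections $M_I\to P$. The spaces
$$\bigl\{(t,u)\in[0,1]\times U_I\ \big|\ (u,\ga(t))\in M_I\bigr\}$$
are then cut out transversely by $f_I(u,\ga(t))=0$, and they inherit (Z1)--(Z3) from the $M_I$. Orient them by the rule in the proof of Proposition~\ref{prop:local}, applied to $[0,1]\times\Kk$. We obtain a cobordism patchwork. Its realization is a cobordism from $Z(e^0)$ to $Z(e^1)$, and $(t,u)\mapsto(u,\ga(t))$ maps it to $M(r)$. So the cobordism class of $Z(e)$ is independent of $e$, and by Lemma~\ref{le:fund} so is $\mu_r$. In particular the classes $\mu_r$ form an element of the inverse limit. Decreasing $\eps$ changes neither invariant.

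\smallskip\noindent
{\bf Step 2:} {\it Statements {\rm(ii)} and {\rm(iii)} hold when the invariants of $\p^0\Kk$ and $\p^1\Kk$ are computed with arbitrary cutoff systems $\bb^0$ and $\bb^1$.}

Choose an extension of $\bb^0,\bb^1$ by Lemma~\ref{le:ext}, and a common small $\eps$. Define $M(r)$ and $\psi:M(0)\to Y$ for $\Kk$ as above, and mark the objects defined by $\bb^\al$ with a superscript $\al$. Given $0<r<\eps$, choose a regular $e=(e^0,e^1,e')$ with $|e|<r$. By Proposition~\ref{prop:local} and Theorem~\ref{thm:glue}, $Z(e)$ is a weighted branched cobordism from $Z^0(e^0)$ to $Z^1(e^1)$. This proves (ii).

The inclusions $\p^\al U_I\subset U_I$ and $P^\al\subset P$ induce maps $j^\al:M^\al(r)\to M(r)$, with $\psi\circ j^\al=\iota^\al\circ\psi^\al$ on $M^\al(0)$. The two composites
$$Z^\al(e^\al)\to M^\al(r)\xrightarrow{\,j^\al\,}M(r)\qquad\text{and}\qquad Z^\al(e^\al)\to Z(e)\to M(r)$$
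are homotopic: scale the components $e^{1-\al}$ and $e'$ to zero, which is possible because they do not enter the equation on $\p^\al U_I$. So Lemma~\ref{le:fund} gives $j^0_*\mu_r^0=j^1_*\mu_r^1$ for every $r$. Passing to the limit and applying $\psi_*$ proves (iii).

\smallskip\noindent
{\bf Step 3:} {\it Proof of {\rm(i)}.}

If $Y=[0,1]\times X$, we push the identity in (iii) forward by the projection to $X$. Thus cobordant atlases on $X$ have the same VMC and VFC, whichever cutoff systems are used. For the product cobordism $[0,1]\times\Kk$, this says that the invariants of $\Kk$ do not depend on the cutoff system.
\end{proof}

\begin{example}
If there is only one chart, then $Z(e)$ is the zero set of a small transverse perturbation of $s_1$ near $s_1^{-1}(0)$, with constant weight $1/|\Ga_1|$. So $[X]^\vir_\Kk$ is dual to the Euler class of the orbibundle $(U_1\times E_1)/\Ga_1$, localized at the zero set of $s_1$.
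\end{example}

\subsection{Comparison with the construction of McDuff and Wehrheim}\label{ss:comp}

This subsection is not part of the proof of Theorem~A. We first recall what we need from \cite{MW3}. There the atlas is replaced by a tame shrinking, which is obtained by restriction to open subsets of the $U_I$. The quotient $\pi:\bigsqcup U_I\to|\Kk|$ by the group actions and coordinate changes is then Hausdorff and contains $X$. It also carries a metric that induces the given topology on each $U_I/\Ga_I$ \cite[Theorem~2.5.3]{MW3}.

A {\bf reduction} is a family of precompact invariant open sets $V_I\subset U_I$, each empty or meeting $s_I^{-1}(0)$, whose images cover $X$, and such that $\pi(\ov{V_I})\cap\pi(\ov{V_J})=\emptyset$ unless $I,J$ are nested. Fix two reductions with $\ov{C_I}\subset V_I$, and a small $\de>0$, and write $V_I^\de$ for the $\de$-neighbourhood of $V_I$ in $U_I$. Smooth maps $\nu_I:U_I\to E_I$ form a strongly adapted perturbation in the sense of \cite[Definition~3.3.1]{MW3} if the following conditions hold for all $H\subset I$:
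\begin{itemize}
\item[a)] $\nu_I=\nu_H\circ\rho_{HI}$ on $V_I^\de\cap\rho_{HI}^{-1}(V_H^\de)$;
\item[b)] $s_I+\nu_I$ is transverse to $0$ on $V_I^\de$;
\item[c)] $\nu_I$ takes values in $E_H$ on the $\de$-neighbourhood of the set in a);
\item[d)] $\pi$ maps the zeros of $s_I+\nu_I$ in $V_I^\de$ into $\bigcup_J\pi(C_J)$;
\item[e)] $\sup|\nu_I|$ is less than a positive constant determined by the other data.
\end{itemize}
Their cycle is the groupoid that the $\rho_{IJ}$ generate on the zero sets of $s_I+\nu_I$ in $V_I$, where the $I$-th zero set has weight $1/|\Ga_I|$ \cite[Theorem~3.2.8]{MW3}. Its fundamental class is locally the weighted sum of the branches, as in \eqref{eq:int}. Their VFC is the inverse limit of the classes of such cycles in metric neighbourhoods $\Ww$ of $X$.

\begin{prop}
The invariants in Definition~\ref{def:main} coincide with those in \cite[Definition~3.3.4]{MW3}.
\end{prop}

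\begin{proof}
A cutoff system on a shrinking extends by zero to one on $\Kk$ with the same spaces $M_I$. So we may assume that $\Kk$ is the tame shrinking. Fix a cutoff system and a neighbourhood $\Ww$, and let $\und g:X\to\R^N$ be the map induced by $g$. We choose the data of \cite{MW3} so that their perturbation is ours.

\smallskip\noindent
{\it The reductions.} Put
$$R_I(\eta)=\bigl\{t\in Q_I(1+\eta,2-\eta)\ \big|\ t^i>t^j+\eta\text{ for }i\in I,\ j\notin I\bigr\},$$
and fix $\eta=\frac1{5N}$. The closures of $R_I(\eta)$ and $R_J(\eta)$ meet only if $I,J$ are nested. The sets $R_I(2\eta)$ cover $\{\max_it^i>3\}$, because $[1,2]$ contains an open interval of length $\frac1{N+1}$ that avoids all coordinates of a given $t$. Call $I$ {\it active} if $R_I(2\eta)$ meets $\und g(X)$. Note that $\und g(x)\in R_I(\eta)$ implies $x\in K_I$, by (C2). For active $I$ put
$$V_I=\{g\in R_I(\eta),\ |s_I|<2r\},\qquad C_I=\{g\in R_I(2\eta),\ |s_I|<r\},$$
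and let $V_I=C_I=\emptyset$ otherwise. As $r\to0$, the compact set $\ov{V_I}$ decreases to a subset of $\psi_I^{-1}(K_I)$; see \eqref{eq:shrink}. Since $|\Kk|$ is Hausdorff, for small $r$ these are reductions with $\ov{V_I}\subset O_I'$ and $\pi(V_I)\subset\Ww$.

\smallskip\noindent
{\it The perturbation.} Take $\de$ so small that $V_I^\de\subset O_I'\cap g^{-1}(Q_I(1,2))$, and that each $g^j$ varies by less than $1$ over distances less than $\de$. Let $\nu_I=f_I(\cdot,e)-s_I$ for a small regular $e$. Then a) follows from \eqref{eq:f}, and c) holds because $g^j<3$ for $j\notin H$ on the set in question. The zeros in $V_I^\de$ belong to $Z_I(e)$, which gives b). For small $e$ we have e), and every $z\in Z_I(e)$ satisfies $|s_I(z)|<r$ and $g(z)\in R_H(2\eta)$ for some active $H$. By (Z2), projecting $z$ to $Z_{I\cap H}(e)$ and lifting to $Z_H(e)$ gives a point of $C_H$. This proves d).

\smallskip\noindent
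{\it The branching.} For $z\in Z_I(e)$ let $\tau(z)$ be the smallest active $H$ with $g(z)\in R_H(\eta)$. The groupoid of \cite{MW3} has objects $Z_I(e)\cap g^{-1}(R_I(\eta))$ for active $I$, and it identifies two objects exactly when they have the same image under $z\mapsto\rho_{\tau(z)\,I}(z)$. It remains to deform $T$ into $\tau$. Let $D^j\subset\R^N$ be the union of $\{t^j<1+\eta\}$ and the sets $R_H(\eta)$ with $H$ active and $j\notin H$. This open set lies in $\{t^j<2-\eta\}$. Using distance functions, choose a continuous map $\varphi:\R^N\to\R^N$ such that
$$\{\varphi^j<2\}=D^j,\qquad \varphi^j(t)=t^j\ \text{ if }t^j\notin(1,3),\qquad \varphi^j(t)\in(1,3)\ \text{ if }t^j\in(1,3).$$
On $[0,1]\times Z_I(e)$, interpolate linearly from $g$ to $\varphi\circ g$, using a parameter that is constant near the ends. This does not change the sets defined by the thresholds $1$ and $3$, so it gives a cobordism patchwork. At its far end we have $T=\tau$. There the groupoid of \cite{MW3} is the full subgroupoid of $\bG$ on an open set that meets every orbit, and it has the same weights. So both define the same weighted branched manifold, and the two VMCs agree.

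The map $\pi$ sends this cobordism into $\Ww$, so the two cycles have the same class in $\Ww$. It also induces maps $M(r')\to\Ww$ for small $r'$, which restrict to $\psi$ on $M(0)$. Hence the two VFCs have the same image in every $\Ww$, and so are equal.
\end{proof}

\appendix
\section{Weighted branched manifolds}\label{app}

We recall the definitions from \cite{Mc1} and \cite[Appendix~A]{MW3}. A groupoid $\bG$ is {\bf \'etale} if its objects and morphisms form manifolds and its structure maps are local diffeomorphisms. It is {\bf oriented} if these manifolds are oriented and the structure maps preserve orientations. It is {\bf nonsingular} if any two objects are joined by at most one morphism. Its orbit space $|\bG|$ need not be Hausdorff. The {\bf maximal Hausdorff quotient} $|\bG|_{\mathcal H}$ is the Hausdorff quotient of $|\bG|$ through which all continuous maps to Hausdorff spaces factor. Write $q$ for the projection from the objects to $|\bG|_{\mathcal H}$.

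A {\bf wnb groupoid} is an oriented nonsingular \'etale groupoid $\bG$ with a function $\Lambda:|\bG|_{\mathcal H}\to\Q_{>0}$ of the following kind. Every point of $|\bG|_{\mathcal H}$ has an open neighbourhood $\mathcal N$ for which there are finitely many disjoint open sets $B_k\subset q^{-1}(\mathcal N)$, the {\bf local branches}, and weights $m_k\in\Q_{>0}$, such that:
\begin{itemize}
\item {\bf (Covering)} every object in $q^{-1}(\mathcal N)$ is joined by a morphism to a point of some $B_k$;
\item {\bf (Local regularity)} $q$ maps each $B_k$ homeomorphically onto a closed subset of $\mathcal N$;
\item {\bf (Weighting)} for $x\in\mathcal N$, the value $\Lambda(x)$ is the sum of the $m_k$ with $x\in q(B_k)$.
\end{itemize}
A {\bf weighted branched manifold} is a space $|\bG|_{\mathcal H}$ with such a structure, taken up to equivalence of wnb groupoids. In particular, one may pass to the full subgroupoid on an open set of objects that meets every orbit.

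For a {\bf weighted branched cobordism}, the objects and morphisms are manifolds with boundary and $|\bG|$ is compact. The boundary is split into two wnb groupoids $\p^0\bG$ and $\p^1\bG$. These have collars $A^\al\times\p^\al\bG\subset\bG$ on which the groupoid, its orientation, the function $\Lambda$ and the local branches are products. Cobordisms can be reversed, and concatenated along their collars, so that cobordism is an equivalence relation.

\end{document}
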